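\documentclass[oneside,reqno,11pt,a4paper]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\B}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\En}{\mathcal E}
\newcommand{\Ha}{\mathcal H}
\newcommand{\hh}{\mathsf h}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator*{\osc}{osc}

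\title[Scalable BDDC on graded meshes]{Trace truncation and scalable BDDC preconditioning on arbitrarily graded polytopal meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that BDDC preconditioning of elliptic Dirichlet problems is scalable on every regular mesh in dimension $d\ge3$, however strongly the mesh is graded. Given $N$ cells and $P$ processes, a Hilbert or Morton space-filling curve gives subdomains with $O(n)$ cells, where $n\simeq N/P$. With $O(P)$ explicit primal constraints, the condition number is at most $C(1+\ln n)^2$. The constant does not depend on the domain, the depth of refinement or the number of neighbours of a subdomain. On octree meshes the subdomains do not overlap; on unstructured meshes they share the cells cut by their interfaces. The result covers hybrid polytopal methods and conforming finite elements. It rests on a truncation estimate for discrete traces in which the number of cells replaces the ratio $H/h$. The corresponding statement is false in two dimensions.
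\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Substructuring methods, such as Balancing Domain Decomposition by Constraints (BDDC) \cite{Doh}, are analysed by means of a trace inequality, a lifting, and a bound on the truncation of a trace to one face of a subdomain. Together, these give the condition number estimate
\begin{equation}\label{eq:classical}
C\bigl(1+\ln(H/h)\bigr)^2,
\end{equation}
where $H$ and $h$ are the diameters of the subdomains and of the cells \cite{TW}. On a quasi-uniform mesh, $(H/h)^d$ is the size of a local problem. The estimate then says that the number of iterations stays bounded when the problem and the machine grow at the same rate.

For non-conforming hybrid methods on polytopal meshes, the trace inequality and the lifting were established by Badia, Droniou and Tushar \cite{BDT}, whose stated aim was the design of robust and scalable preconditioners. The truncation estimate and \eqref{eq:classical} followed in \cite{BDMT}. Both works assume a quasi-uniform mesh, and their constants depend on the shape of the subdomains.

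On adaptive meshes, two obstacles appear. The first is that \eqref{eq:classical} no longer expresses scalability, even where it can be proved with $h$ the smallest cell diameter. If $n$ cells are graded geometrically towards a point, then $\ln(H/h)\simeq n$ and the bound is of order $n^2$. The second comes from load balancing. Subdomains with equal numbers of cells have very different diameters, and one of them can have many neighbours. Adaptive codes commonly obtain them by cutting a space-filling curve \cite{p4est}. Such subdomains need not be Lipschitz, and have an unbounded number of faces at many scales. A stable lifting on graded meshes, as constructed in \cite{LZ} for conforming elements, removes neither obstacle.

The closest earlier work known to us is that of K\r{u}s and \v{S}\'{\i}stek \cite{KS}, who combine BDDC with Morton partitions of adaptive octrees and report good scalability. To our knowledge, no condition number bound is available for such partitions. The theory of irregular subdomains in \cite{KRW} is two-dimensional and is expressed in terms of $H/h$. Constraints selected by local eigenproblems \cite{PD} control the condition number on general partitions, but come without an a priori bound on their number.

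We remove both obstacles in dimension $d\ge3$. The logarithm in \eqref{eq:classical} is produced along the edges of the subdomains, and $n$ cells can only resolve a small part of an edge at scales far below $H/n$. We turn this observation into a Hardy inequality with constant $(1+\ln n)^2$. The many small faces of a subdomain are handled by the weight $\ell^{d-2}$ carried by a face of size $\ell$, which makes sums over scales converge.

Several ideas are borrowed. Bank and Scott \cite{BS} showed that the conditioning of the diagonally scaled stiffness matrix is insensitive to grading for $d\ge3$, but not for $d=2$; we find the same dichotomy for substructuring. A background tree for an unstructured mesh is used for multigrid in \cite{GWX}. Our Hardy inequality is derived from a pointwise bound on a Riesz potential, in the manner of Maz'ya and Verbitsky \cite{MV}. The algebra of BDDC and its deluxe averaging are taken from \cite{MS,DW,PD}.

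\subsection{Main contributions and outline}

Section \ref{sec:main} describes the method and states three results. Theorem \ref{thm:partition} shows that a space-filling curve gives local problems of size $O(N/P)$ and a coarse problem of size $O(P)$. Theorem \ref{thm:truncation} is the truncation estimate. Theorem \ref{thm:bddc}, the main result, bounds the condition number by $C(1+\ln n)^2$ with $n\simeq N/P$. The constant depends only on the dimension, the local regularity of the mesh and the local stability of the scheme.

The partition is studied in Section \ref{sec:partition}. Section \ref{sec:truncation} begins with the continuous Hardy inequality and then proves the two other theorems, the technical lemmas being proved at its end. Section \ref{sec:extensions} treats conforming elements, arithmetic averaging and reaction terms, and gives the two-dimensional counterexample. The notations are listed in Section \ref{sec:appendix}.

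\section{Partition, truncation estimate and condition number}\label{sec:main}

Let $d\ge3$ and let $\Omega\subset\R^d$ be a bounded connected polytope, equal to the interior of its closure. It need not be Lipschitz. We take a polytopal mesh $(\T_h,\mathcal F_h)$ of $\Omega$ as in \cite[Definition 1.4]{DD}, with $N$ open connected cells. A cell $t$ has diameter $h_t$ and set of faces $\mathcal F_t$. Each face either separates two cells or lies on $\partial\Omega$.

\begin{assumption}[Mesh regularity]\label{ass:mesh}
There is $\varrho>0$ such that each cell $t$ contains a ball of radius $\varrho h_t$, and $\varrho h_t\le h_{t'}+\dist(t,t')$ for all $t,t'\in\T_h$.
\end{assumption}

The second condition only asks that nearby cells have comparable diameters. The assumption holds for $2{:}1$ balanced octrees, and for meshes of a Lipschitz polytope that are regular in the sense of \cite[Definition 1.9]{DD}. The ratio of the largest to the smallest diameter can be exponential in $N$.

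We describe the scheme after static condensation of the cell unknowns.

\begin{assumption}[Discretisation]\label{ass:scheme}
Each face $f$ carries a non-empty set $\D_f$ of \emph{nodes}, each node $a\in\D_f$ being located at a point $x_a\in\cl f$. Set $\D_t\doteq\bigcup_{f\in\mathcal F_t}\D_f$. There is $\Lambda\ge1$ such that $\#\D_t\le\Lambda$ and the local quadratic forms $A_t$ satisfy
\[
\Lambda^{-1}e_t(v)\le A_t(v)\le\Lambda e_t(v),\qquad e_t(v)\doteq h_t^{d-2}\sum_{a,b\in\D_t}(v_a-v_b)^2 .
\]
Each face has a mean $\bar v_f=\sum_{a\in\D_f}\mu_{fa}v_a$, with $\sum_a\mu_{fa}=1$ and $\sum_a|\mu_{fa}|\le\Lambda$.
\end{assumption}

The nodes of boundary faces are \emph{Dirichlet nodes}. The system to precondition is $\sum_tA_t$, on the vectors that vanish at these nodes.

Assumption \ref{ass:scheme} covers the hybrid methods whose local energy is equivalent to the one in \cite{BDT},
\[
\|\nabla v_t\|_{L^2(t)}^2+h_t^{-1}\sum_{f\in\mathcal F_t}\|v_f-v_t\|_{L^2(f)}^2,\qquad v_t\in\mathbb P_k(t),\quad v_f\in\mathbb P_k(f).
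\]
An example is the Hybrid High-Order method for a uniformly elliptic diffusion problem. Indeed, on a mesh that is regular as in \cite{DD}, the trace and Poincar\'e inequalities show that the minimum over $v_t$ is equivalent to $h_t^{-1}\min_{c\in\R}\sum_f\|v_f-c\|_{L^2(f)}^2$. We then take for $\D_f$ the Lagrange nodes of a shape-regular simplex of diameter comparable to $h_t$ inside $f$, and for $\bar v_f$ the integral mean.

Hidden constants in $\lesssim$ and $\simeq$ depend only on $d$, $\varrho$ and $\Lambda$.

\medskip\noindent\emph{Subdomains.} The local mesh size
\[
\hh(x)\doteq\min_{t\in\T_h}\bigl(h_t+\dist(x,t)\bigr),\qquad x\in\R^d,
\]
is $1$-Lipschitz and satisfies $\varrho h_t\le\hh\le h_t$ on $\cl t$. Cubes are open, and the \emph{size} $\ell_Q$ of a cube $Q$ is its edge length. Fix a cube $\B\supset\Omega$ of size at most $\diam\Omega$. Starting from $\B$, split each dyadic cube $Q$ into its $2^d$ children as long as $\ell_Q>\min_{\cl Q}\hh$. The resulting set $\Q$ of \emph{leaves} satisfies
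\begin{equation}\label{eq:leaves}
\hh\simeq\ell_Q\quad\text{on }\cl Q,\qquad\forall Q\in\Q,
\end{equation}
because $\hh$ is Lipschitz. If $\Omega=\B$ and the cells are themselves dyadic cubes, we call the mesh a \emph{tree mesh} and take $\Q=\T_h$ instead; \eqref{eq:leaves} still holds.

\begin{definition}[Admissible partition]\label{def:admissible}
Partition $\B$, up to a null set, into dyadic cubes made of leaves, called \emph{blocks}. Group the blocks into subdomains $(U_i)_{i\in I}$, each containing at most $n$ leaves. The partition is \emph{admissible} if, for every $i$:
\begin{enumerate}
\item at most $2^{d+1}$ blocks of $U_i$ have the same size;
\item every block $K$ of $U_i$, except one called the \emph{root}, has a \emph{parent block} in $U_i$, which is at least as large as $K$ and whose boundary contains a side of $K$; moreover, following parent blocks leads to the root.
\end{enumerate}
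The size of the root is denoted by $H_i$, and we set $L\doteq1+\ln n$.
\end{definition}

Comparing volumes gives a packing property that we use throughout:
\begin{equation}\label{eq:packing}
\text{if $\diam X\lesssim s$ and $\hh\simeq s$ on $X$, then $X$ meets $\lesssim1$ closed cells and $\lesssim1$ closed blocks.}
\end{equation}

Let $\T_i$ be the set of cells that meet a block of $U_i$. By \eqref{eq:packing}, the number $\nu_t\doteq\#\{i:t\in\T_i\}$ satisfies $1\le\nu_t\lesssim1$. On a tree mesh, $\nu_t=1$. For a node $a$, let $I_a$ be the set of indices $i$ such that $a$ is a node of a cell of $\T_i$. The \emph{interface} $\Gamma$ is the set of non-Dirichlet nodes with $\#I_a\ge2$, and $\Gamma_i\doteq\{a\in\Gamma:i\in I_a\}$. The squared trace seminorm of $w_i\in\R^{\Gamma_i}$ is
\begin{equation}\label{eq:Si}
S_i(w_i)\doteq\min\Bigl\{\sum_{t\in\T_i}\nu_t^{-1}A_t(v)\;:\;v=w_i\text{ on }\Gamma_i,\ v=0\text{ at Dirichlet nodes}\Bigr\}.
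\end{equation}
Set $W\doteq\prod_i\R^{\Gamma_i}$ and $S(w)\doteq\sum_iS_i(w_i)$. We identify $\R^\Gamma$ with the single-valued elements of $W$. The restriction $\widehat S$ of $S$ to $\R^\Gamma$ is the Schur complement of $\sum_tA_t$, and is positive definite.

\medskip\noindent\emph{Primal constraints.} When two blocks touch along a $(d-1)$-dimensional set, this set is a side of the smaller one. We call its relative interior a \emph{panel} $\sigma$, of size $\ell_\sigma$. A panel is \emph{internal} if both blocks are in the same subdomain.

Let $\Cc_i$ be the set of dyadic cubes that lie in a block of $U_i$ and touch the boundary of that block. Every $Q\in\Cc_i$ other than the root has a \emph{successor} in $\Cc_i$. If $Q$ is not a block, it is the dyadic cube of size $2\ell_Q$ containing $Q$. If $Q$ is a block, it is the mirror image of $Q$ in its parent block. The \emph{chain} of $Q$ consists of $Q$ and its iterated successors.

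Let $\sigma$ be a panel between $U_i$ and $U_j$, with $i\ne j$. It is a side of one cube of $\Cc_i$. The first cube of size $\min(H_i,H_j)$ in the chain of this cube is the \emph{anchor} of $\sigma$ in $U_i$. The panels between $U_i$ and $U_j$ that have the same two anchors form a \emph{class}. In each class, we declare one panel of largest size to be \emph{primal}.

To a nodal vector $v$ we associate the function $\bar v$ equal to the arithmetic mean of $(v_a)_{a\in\D_t}$ on each cell $t$, to $\bar v_f$ on each face $f$, and to $0$ outside $\cl\Omega$. Let $m_\sigma(v)$ be the mean of $\bar v$ over $\sigma$. For a panel between $U_i$ and $U_j$, it involves only Dirichlet nodes and nodes of $\Gamma_i\cap\Gamma_j$. We can therefore set
\[
\widetilde W\doteq\{w\in W:\ m_\sigma(w_i)=m_\sigma(w_j)\text{ for each primal panel $\sigma$ between $U_i$ and $U_j$}\}.
\]
If the subdomains of a tree mesh are cubes, these are the usual face average constraints.

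\medskip\noindent\emph{Preconditioner.} A \emph{glob} $G$ is a maximal set of interface nodes with the same set $I_a\doteq I_G$. Multiplication by $\one_G$ is the truncation to $G$. The deluxe average $E:\widetilde W\to\R^\Gamma$ is defined on each glob by
\begin{equation}\label{eq:deluxe}
(Ew)|_G\doteq\operatorname*{argmin}_{y\in\R^G}\sum_{i\in I_G}S_i\bigl(\one_G(w_i-y)\bigr).
\end{equation}
With $\widetilde S$ the restriction of $S$ to $\widetilde W$, the BDDC preconditioner is $M^{-1}\doteq E\widetilde S^{-1}E^\top$.

\begin{theorem}[Partition]\label{thm:partition}
We have $\#\Q\simeq N$. Given $1\le P\le\#\Q$, list the leaves in Hilbert or Morton order and cut the list into $P$ ranges of at most $n=\lceil\#\Q/P\rceil\simeq N/P$ leaves. For the Hilbert order, the ranges form an admissible partition. For the Morton order, they do so after each is cut at most once more.

For every admissible partition, $\#\T_i\lesssim n$ for all $i$, and there are $\lesssim\#I$ primal panels.
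\end{theorem}

\begin{theorem}[Truncation]\label{thm:truncation}
For every admissible partition and every $w\in\widetilde W$, there is $y\in\R^\Gamma$ such that
\begin{equation}\label{eq:truncation}
\sum_G\sum_{i\in I_G}S_i\bigl(\one_G(w_i-y)\bigr)\lesssim(1+\ln n)^2\,S(w).
\end{equation}
\end{theorem}

\begin{theorem}[Condition number]\label{thm:bddc}
For every admissible partition, $\widetilde S$ is positive definite and the eigenvalues $\lambda$ of $M^{-1}\widehat S$ satisfy
\[
1\le\lambda\le C(d,\varrho,\Lambda)\,(1+\ln n)^2 .
\]
In particular, this holds for the partitions of Theorem \ref{thm:partition}, with $n\simeq N/P$ and $\lesssim P$ primal constraints.
\end{theorem}

\begin{remark}[Scope]
For cubic subdomains of a uniform mesh, $n=(H/h)^d$ and we recover \eqref{eq:classical}. On a general unstructured mesh, the matrix of a cell cut by an interface is divided equally among the subdomains that the cell meets. This leaves the discrete problem unchanged. We do not know whether this sharing can be avoided on every regular mesh. The contrast of the diffusion coefficient enters through $\Lambda$.
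\end{remark}

\section{Properties of the partition}\label{sec:partition}

This section proves Theorem \ref{thm:partition}.

\subsection{Number of leaves and cells}

By \eqref{eq:leaves} and \eqref{eq:packing}, a leaf meets $\lesssim1$ cells. Hence $N\lesssim\#\Q$ and $\#\T_i\lesssim n$.

Conversely, let $Q$ be a leaf. By \eqref{eq:leaves}, some point of $\Omega$ is within distance $\lesssim\ell_Q$ of $Q$. Since $\Omega$ is connected and $\diam\Omega\ge\ell_Q$, it contains a path of diameter $\ell_Q/4$ starting at this point. The closed cells that meet the path satisfy $h_t\lesssim\ell_Q$ and $\dist(t,Q)\lesssim\ell_Q$, and their diameters add up to at least $\ell_Q/4$. A given cell is associated in this way with $\lesssim1$ leaves of each dyadic size $\ell\gtrsim h_t$. Therefore
\[
\#\Q\lesssim\sum_{t\in\T_h}\ \sum_{\text{dyadic }\ell\gtrsim h_t}\frac{h_t}{\ell}\lesssim N .
\]

\subsection{Space-filling curves}

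In both orders, the leaves of a dyadic cube are consecutive. We take as blocks of a range the maximal dyadic cubes whose leaves all belong to it. If $K\ne\B$ is a block, the dyadic cube $\widehat K\supset K$ of size $2\ell_K$ meets the range without being contained in it. So $\widehat K$ contains the first or the last leaf of the range, which gives property (1) of Definition \ref{def:admissible}.

\emph{Hilbert order.} We only use that consecutive dyadic cubes of the same size share a side. A block $K$ cannot have a strictly larger block both before and after it in the range: $\widehat K$ would lie between these two blocks, contradicting maximality. Choose a largest block as root. Sizes are then non-decreasing as one moves towards the root, and we take as parent block of $K$ the next block in that direction. It contains the next cube of size $\ell_K$, which shares a side with $K$. This is property (2).

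\emph{Morton order.} This order is obtained by bisecting in the coordinate directions cyclically, the lower half being listed first. We cut each range in two, in line with the connectivity result of \cite{BHI}. For a range with at least two leaves, take the smallest box of this binary hierarchy that contains it, and cut the range where the box is bisected.

The second part is an initial segment of the upper half $R$ of the box. Take as its root the block at the lowest corner of $R$. For any other block $K$, one of the cubes $K-\ell_K\mathbf e_m$, $1\le m\le d$, lies in $R$. This cube precedes $K$, so it lies in an earlier block, which is at least as large as $K$. We take that block as parent block. The first part is treated symmetrically.

\subsection{Chains and primal panels}

\begin{lemma}[Chains]\label{lem:chains}
For an admissible partition, the following holds.
\begin{enumerate}
\item The chain of $Q\in\Cc_i$ contains between $1$ and $2^{d+1}+1$ cubes of each dyadic size in $[\ell_Q,H_i]$. Each of its members $R$ satisfies $\dist(Q,R)\lesssim\ell_R$.
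\item Fix a point $x$ and a dyadic size $\ell$. There are $\lesssim1$ indices $j$ such that $H_j\ge\ell$ and some $Q\in\Cc_j$ satisfies $\ell_Q\le\ell$ and $\dist(x,Q)\lesssim\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
A chain ends at the root. Each step doubles the size, unless it starts from a block, in which case the size is unchanged. No block is visited twice, which gives the count in (1). Consecutive closed cubes intersect, so the distance bound is a geometric sum. In (2), the chain of $Q$ provides a dyadic cube of size $\ell$ that lies in $U_j$ and is within distance $\lesssim\ell$ of $x$. These cubes are disjoint for different $j$.
\end{proof}

By (1), anchors exist and $U_i$ has diameter $\lesssim H_i$. By (2) with $\ell=H_i$, it shares panels with $\lesssim1$ subdomains $U_j$ such that $H_j\ge H_i$. For each of them, the anchors are dyadic cubes of size $H_i$ within distance $\lesssim H_i$ of the root of $U_i$, so there are $\lesssim1$ classes. Summing over $i$ completes the proof of Theorem \ref{thm:partition}. \qed

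\section{The truncation estimate}\label{sec:truncation}

We write $|X|$ for the measure of $X$, $\av{g}{X}$ for the mean of $g$ on $X$, and $\|g\|_X$ for its $L^2(X)$-norm.

\subsection{A continuous Hardy inequality}

To truncate a trace to a side $\sigma$ of a cube, one multiplies it by a cut-off function. The gradient of this function is of order $1/\rho$, where $\rho$ is the distance to the relative boundary $\partial\sigma$ plus the local mesh size. The next lemma bounds the resulting term without using a lower bound on $\rho$.

\begin{lemma}[Hardy inequality]\label{lem:hardy}
Let $\sigma$ be a side of a cube $Q$ of size $\ell$. Let $\rho:\R^d\to(0,\infty)$ be $2$-Lipschitz, with $\rho\ge\dist(\cdot,\partial\sigma)$ and
\begin{equation}\label{eq:levels}
|\{\rho<s\}|\lesssim ns^d\qquad\forall s>0 .
\end{equation}
Then every Lipschitz function $g$ on $Q$ satisfies
\[
\int_Q\frac{g^2}{\rho^2}\lesssim L^2\bigl(\|\nabla g\|_Q^2+\ell^{d-2}\av{g}{\sigma}^2\bigr).
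\]
\end{lemma}

\begin{proof}
Let $B$ be a ball of radius $r$. As $\partial\sigma$ lies in $2(d-1)$ affine subspaces of codimension two, $|B\cap\{\rho<s\}|\lesssim s^2r^{d-2}$. With \eqref{eq:levels} and $d\ge3$, this gives
\begin{equation}\label{eq:growth}
\begin{aligned}
\int_B\rho^{-2}&=2\int_0^\infty|B\cap\{\rho<s\}|\,\frac{ds}{s^3}\\
&\lesssim n\int_0^{r/n}s^{d-3}\,ds+r^{d-2}\int_{r/n}^r\frac{ds}s+r^d\int_r^\infty\frac{ds}{s^3}\lesssim Lr^{d-2}.
\end{aligned}
\end{equation}
Fix $x$. On the ball $B(x,\rho(x)/4)$ we have $\rho\ge\rho(x)/2$. On the dyadic annuli around this ball we use \eqref{eq:growth}. Hence
\begin{equation}\label{eq:riesz}
\int_{\R^d}\frac{dy}{\rho(y)^2|x-y|^{d-1}}\lesssim\frac1{\rho(x)}+\sum_{m\ge0}\frac{L}{2^m\rho(x)}\lesssim\frac L{\rho(x)} .
\end{equation}
Since $Q$ is convex, \cite[Lemma 7.16]{GT} applied to $g^2$ states that, for a.e.\ $y\in Q$,
\[
|g(y)^2-\av{g^2}{Q}|\lesssim\int_Q\frac{|\nabla(g^2)(x)|}{|x-y|^{d-1}}\,dx .
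\]
Multiply by $\rho(y)^{-2}$, integrate over $Q$, and use \eqref{eq:growth} and \eqref{eq:riesz}:
\[
\|g/\rho\|_Q^2\lesssim L\ell^{-2}\|g\|_Q^2+L\|g/\rho\|_Q\|\nabla g\|_Q .
\]
We conclude by Young's inequality and the Poincar\'e inequality $\ell^{-2}\|g\|_Q^2\lesssim\|\nabla g\|_Q^2+\ell^{d-2}\av{g}{\sigma}^2$.
\end{proof}

\subsection{Notations}\label{sec:notations}

Fix $w\in\widetilde W$, let $v_i$ be a minimiser in \eqref{eq:Si}, and set
\[
\En\doteq\sum_i\sum_{t\in\T_i}e_t(v_i)\simeq S(w).
\]
Let $B_x\doteq B(x,\hh(x)/10)$, and let $4B_x$ be the concentric ball of four times this radius. For a cell $t$ and a node $a$, define
\[
\omega_t\doteq\bigcup_{x\in\cl t}4B_x,\qquad\omega_a\doteq\bigcup_{t\,:\,a\in\D_t}\omega_t,\qquad h_a\doteq\hh(x_a).
\]
These sets are open and connected. We have $\hh\simeq h_t$ on $\omega_t$, and $\omega_a\subset B(x_a,C_0h_a)$ for some $C_0\lesssim1$. By comparison of volumes, each point lies in $\lesssim1$ sets $\omega_t$ and $\lesssim1$ sets $\omega_a$.

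The energy near a point and near a cell is measured by
\[
\varepsilon(x)\doteq\sum_i\ \sum_{t\in\T_i,\ t\cap4B_x\ne\emptyset}e_t(v_i),\qquad\eta(x)^2\doteq\hh(x)^{2-d}\varepsilon(x),\qquad\varepsilon_t\doteq\sup_{\cl t}\varepsilon .
\]
The set of points $x$ such that $4B_x$ meets a given cell $t$ has diameter $\lesssim h_t$, and $\hh\simeq h_t$ on it. Applying \eqref{eq:packing} to this set gives
\begin{equation}\label{eq:eps}
\int_{\R^d}\hh^{-d}\varepsilon+\sum_\sigma\int_\sigma\hh^{1-d}\varepsilon+\sum_t\varepsilon_t\lesssim\En .
\end{equation}

On each block $K$ of $U_i$, we regularise $\bar v_i$ by
\begin{equation}\label{eq:Phi}
\Phi_K(x)\doteq\frac{\int_K\chi(x,z)\bar v_i(z)\,dz}{\int_K\chi(x,z)\,dz},\qquad\chi(x,z)\doteq\bigl(\hh(x)/10-|x-z|\bigr)_+,\qquad x\in\cl K .
\end{equation}
The function equal to $\Phi_K$ on each block is denoted by $\Phi$, and $\nabla\Phi$ is its broken gradient.

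A panel $\sigma$ is the common side of two dyadic cubes $Q_\sigma$ and $Q'_\sigma$. Each lies in a block, and at least one is a block. Set
\[
D_\sigma\doteq Q_\sigma\cup\sigma\cup Q'_\sigma,\qquad\delta_\sigma\doteq\dist(\cdot,\partial\sigma),\qquad\beta_\sigma\doteq\dist(\cdot,\R^d\setminus D_\sigma),\qquad\rho_\sigma\doteq\delta_\sigma+\hh .
\]
We have $\hh\lesssim\ell_\sigma$ on $D_\sigma$, and $D_\sigma$ meets no other panel. A point of a block lies in at most $2d$ sets $D_\sigma$, one for each side of the block.

Let $\phi_\sigma$ and $\phi'_\sigma$ be the extensions of $\Phi|_{Q_\sigma}$ and $\Phi|_{Q'_\sigma}$ to $D_\sigma$ by even reflection across $\sigma$. Finally, let
\[
g_\sigma\doteq\phi_\sigma-\phi'_\sigma,\qquad J_\sigma\doteq\ell_\sigma^{d-2}\av{g_\sigma}{\sigma}^2,\qquad\Ha_\sigma\doteq\int_{D_\sigma}\frac{g_\sigma^2}{\rho_\sigma^2}.
\]

\subsection{Proof of the truncation estimate}

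We first bound $\sum_\sigma\Ha_\sigma$, and then bound the truncations by this sum. The lemmas stated along the way are proved in Section \ref{sec:technical}.

\subsubsection{Jumps across panels}

\begin{lemma}[Regularisation]\label{lem:reg}
Each $\Phi_K$ is Lipschitz, and
\[
\|\nabla\Phi\|_\B^2+\sum_{\sigma\text{ internal or primal}}J_\sigma\lesssim\En .
\]
\end{lemma}

Most panels carry no constraint. Their mean jumps are nevertheless controlled.

\begin{lemma}[Mean jumps]\label{lem:means}
The sum over all panels satisfies $\sum_\sigma J_\sigma\lesssim\En$.
\end{lemma}

Let us check \eqref{eq:levels} for $\rho_\sigma$. Suppose that $\rho_\sigma(x)<s$, and let $p\in\partial\sigma$ be nearest to $x$. Then $|x-p|<s$ and $\hh(p)\le\rho_\sigma(x)<s$. The panel $\sigma$ is a side of a block, so $p$ lies in the closure of one of the at most $n$ leaves of this block. By \eqref{eq:leaves}, that leaf has size $\lesssim s$. Thus $\{\rho_\sigma<s\}$ is covered by $n$ balls of radius $\lesssim s$.

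We can now apply Lemma \ref{lem:hardy} on $Q_\sigma$ and $Q'_\sigma$. Using the bounded overlap of the sets $D_\sigma$ and Lemmas \ref{lem:reg} and \ref{lem:means}, we obtain
\begin{equation}\label{eq:sumH}
\sum_\sigma\Ha_\sigma\lesssim L^2\sum_\sigma\bigl(\|\nabla\Phi\|_{D_\sigma}^2+J_\sigma\bigr)\lesssim L^2\En .
\end{equation}

\subsubsection{Truncations}

For $a\in\Gamma$, let $y_a$ be the point closest to $0$ in the convex hull of $\{w_{i,a}:i\in I_a\}$. This choice of $y$ will preserve the Dirichlet condition whatever the position of $\partial\Omega$.

For a panel $\sigma$, define the set of \emph{regular nodes}
\[
R_\sigma\doteq\{a\in\Gamma:\ \omega_a\cap\sigma\ne\emptyset\text{ and }\delta_\sigma(x_a)\ge(6C_0+1)h_a\}.
\]
Since $\beta_\sigma=\delta_\sigma$ on $\sigma$, comparison with a point of $\omega_a\cap\sigma$ gives
\begin{equation}\label{eq:regular}
\beta_\sigma(x_a)\ge\delta_\sigma(x_a)-2C_0h_a>C_0h_a\qquad\forall a\in R_\sigma .
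\end{equation}
Hence $\omega_a\subset D_\sigma$ for these nodes. It follows that the sets $R_\sigma$ are disjoint, and empty for internal panels. If $\sigma$ separates $U_i$ from $U_j$, then $I_a=\{i,j\}$ for all $a\in R_\sigma$, so $R_\sigma$ lies in one glob. The other interface nodes are called \emph{junction nodes}.

\begin{lemma}[Junction nodes]\label{lem:junction}
We have
\[
\sum_{a\text{ junction}}\ \sum_{i\in I_a}S_i\bigl(\one_{\{a\}}(w_i-y)\bigr)\lesssim\En+\sum_\sigma\Ha_\sigma .
\]
\end{lemma}

\begin{lemma}[Regular nodes]\label{lem:regular}
If $\sigma$ is a panel between $U_i$ and another subdomain, then
\[
S_i\bigl(\one_{R_\sigma}(w_i-y)\bigr)\lesssim\Ha_\sigma+\|\nabla\Phi\|_{D_\sigma}^2+\sum_{t\subset D_\sigma}\varepsilon_t .
\]
\end{lemma}

The pieces can be added up with no dependence on their number.

\begin{lemma}[Gluing]\label{lem:gluing}
If $u_1,\dots,u_r\in\R^{\Gamma_i}$ have disjoint supports, then $S_i(\sum_mu_m)\le2\Lambda^2\sum_mS_i(u_m)$.
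\end{lemma}

Each glob is a disjoint union of sets $R_\sigma$ and junction nodes. By the last three lemmas, \eqref{eq:eps} and Lemma \ref{lem:reg}, the left-hand side of \eqref{eq:truncation} is $\lesssim\En+\sum_\sigma\Ha_\sigma$. Theorem \ref{thm:truncation} follows from \eqref{eq:sumH}. \qed

\subsection{Proof of the condition number bound}\label{sec:proofbddc}

Suppose that $w\in\widetilde W$ and $S(w)=0$. Then $\En=0$, so $\Phi$ is constant on $\B$ by Lemmas \ref{lem:reg} and \ref{lem:means}. By \eqref{eq:near} below, all the nodal values of all the $v_i$ equal this constant. The Dirichlet nodes show that it is zero. Thus $\widetilde S$ is positive definite.

For any $w\in\widetilde W$, Lemma \ref{lem:gluing}, the minimality in \eqref{eq:deluxe} and Theorem \ref{thm:truncation} give
\[
S(w-Ew)\lesssim\sum_G\sum_{i\in I_G}S_i\bigl(\one_G(w_i-Ew)\bigr)\lesssim L^2S(w).
\]
Hence $\widehat S(Ew)\lesssim L^2S(w)$. The quadratic form of $M=(E\widetilde S^{-1}E^\top)^{-1}$ is
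\begin{equation}\label{eq:M}
M(u)=\min\{S(w):w\in\widetilde W,\ Ew=u\},
\end{equation}
so $\widehat S(u)\lesssim L^2M(u)$. Taking $w=u$ in \eqref{eq:M} gives $M(u)\le\widehat S(u)$. This proves Theorem \ref{thm:bddc}. \qed

\subsection{Proof of the technical lemmas}\label{sec:technical}

Oscillations of piecewise constant functions are taken up to null sets, and their \emph{values} on an open set are those taken on a subset of positive measure. We also need a covering remark. The connected set $\cl t$ is covered by $\lesssim1$ balls $\frac12B_z$ with $z\in\cl t$. Therefore, for $x,x'\in\cl t$,
\begin{equation}\label{eq:ballchain}
\begin{gathered}
\text{there are points $x=z_0,\dots,z_q=x'$ in $\cl t$, with $q\lesssim1$,}\\
\text{such that $\tfrac12B_{z_m}\cap\tfrac12B_{z_{m+1}}$ meets $\cl t$ for all $m<q$.}
\end{gathered}
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
Let $K$ be a block of $U_i$ and let $z\in\R^d$. The cells that meet the convex open set $K\cap4B_z$ belong to $\T_i$, have diameter $\simeq\hh(z)$, and number $\lesssim1$. Regard $\R^d\setminus\cl\Omega$ as one more cell, with value $0$.

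Any two of these cells are joined by a segment of $K\cap4B_z$ that avoids the relative boundaries of the faces. They are thus joined by a sequence of $\lesssim1$ such cells in which consecutive members share a face. Comparing consecutive values with the mean on that face gives
\begin{equation}\label{eq:osc}
\osc_{K\cap4B_z}\bar v_i\lesssim\eta(z).
\end{equation}
If $|x-z|\le\hh(z)/4$, then $B_x\subset4B_z$. So, for every value $c$ of $\bar v_i$ on $K\cap4B_z$,
\begin{equation}\label{eq:near}
|\Phi_K(x)-c|\lesssim\eta(z)\qquad\text{if }x\in\cl K\text{ and }|x-z|\le\hh(z)/4 .
\end{equation}

As $\hh\lesssim\ell_K$ on $\cl K$, the denominator in \eqref{eq:Phi} is $\simeq\hh(x)^{d+1}$. The kernel $\chi$ is $2$-Lipschitz in $x$, so $\Phi_K$ is Lipschitz. Subtracting a constant from $\bar v_i$ and differentiating, we get $|\nabla\Phi_K|\lesssim\eta/\hh$ from \eqref{eq:osc}. Then \eqref{eq:eps} gives $\|\nabla\Phi\|_\B^2\lesssim\En$.

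Let $\sigma\subset\partial K$ be a panel. Almost every $p\in\sigma$ lies in a cell, outside $\cl\Omega$, or in a face $f$ contained in the hyperplane of $\sigma$. In the first two cases, $\bar v_i(p)$ is a value of $\bar v_i$ on $K\cap4B_p$. In the third, the region adjacent to $f$ at $p$ on the side of $K$ is either the exterior or a cell of $\T_i$, and $\bar v_i(p)$ differs from the value there by $\lesssim\eta(p)$. By \eqref{eq:near}, $|\Phi_K-\bar v_i|\lesssim\eta$ a.e.\ on $\sigma$. Since $\hh\lesssim\ell_\sigma$ on $\sigma$,
\[
\ell_\sigma^{d-2}\bigl|\av{\Phi_K}{\sigma}-m_\sigma(v_i)\bigr|^2\lesssim\ell_\sigma^{-1}\int_\sigma\eta^2\lesssim\int_\sigma\hh^{1-d}\varepsilon .
\]
On an internal or primal panel, $m_\sigma$ takes the same value on both sides. Hence $J_\sigma\lesssim\int_\sigma\hh^{1-d}\varepsilon$, and \eqref{eq:eps} concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:means}]
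For $Q\in\Cc_i$, set $\gamma_Q^2\doteq|Q|\av{|\nabla\Phi|}{Q}^2+J_Q$. Here $J_Q=J_\sigma$ if $Q$ is a block and $\sigma$ is the internal panel between $Q$ and its parent block, and $J_Q=0$ otherwise.

The cubes of $\Cc_i$ contained in a given $R\in\Cc_i$ touch $\partial R$, so their volumes add up to $\lesssim|R|$. Under this condition, the dyadic Carleson embedding theorem states that $\sum_Q|Q|\av{\psi}{Q}^2\lesssim\|\psi\|^2$ for all $\psi\in L^2$. Applying it on each block and using Lemma \ref{lem:reg}, we get
\begin{equation}\label{eq:carleson}
\sum_i\sum_{Q\in\Cc_i}\gamma_Q^2\lesssim\En .
\end{equation}

Let $\sigma$ be a panel between $U_i$ and $U_j$, with $i\ne j$. Let $Q_0,\dots,Q_r$ be the chain in $\Cc_i$ from the cube of side $\sigma$ to the anchor, and define
\[
X^i_\sigma\doteq\ell_\sigma^{d-2}\bigl|\av{\Phi|_{Q_0}}{\sigma}-\av{\Phi}{Q_r}\bigr|^2 .
\]
If a cube $Q$ lies in a block, the mean of $\Phi|_Q$ on a side or on a child of $Q$ differs from $\av{\Phi}{Q}$ by $\lesssim\ell_Q\av{|\nabla\Phi|}{Q}$. These are the $L^1$ trace and Poincar\'e inequalities. Put $\alpha\doteq(d-2)/2>0$. We telescope along the chain, and use the Cauchy--Schwarz inequality with Lemma \ref{lem:chains}(1):
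\[
X^i_\sigma\lesssim\Bigl(\sum_{m=0}^r\Bigl(\frac{\ell_\sigma}{\ell_{Q_m}}\Bigr)^{\alpha}\gamma_{Q_m}\Bigr)^2\lesssim\sum_{m=0}^r\Bigl(\frac{\ell_\sigma}{\ell_{Q_m}}\Bigr)^{\alpha}\gamma_{Q_m}^2 .
\]
Now fix $Q\in\Cc_i$. If $Q$ appears in this sum, then $\ell_\sigma\le\ell_Q\le H_j$ and $\dist(\sigma,Q)\lesssim\ell_Q$. By Lemma \ref{lem:chains}(2), this happens for $\lesssim1$ indices $j$. For each $j$, there are $\lesssim1$ panels of each size between $U_i$ and $U_j$, because each is a side of a block of that size. The total coefficient of $\gamma_Q^2$ is thus bounded by a geometric series, and \eqref{eq:carleson} gives
\begin{equation}\label{eq:sumX}
\sum_i\sum_\sigma X^i_\sigma\lesssim\En .
\end{equation}

Finally, let $\sigma^*$ be the primal panel in the class of $\sigma$. The two panels have the same anchors, so
\[
J_\sigma\lesssim X^i_\sigma+X^j_\sigma+\Bigl(\frac{\ell_\sigma}{\ell_{\sigma^*}}\Bigr)^{d-2}\bigl(J_{\sigma^*}+X^i_{\sigma^*}+X^j_{\sigma^*}\bigr).
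\]
As $\sigma^*$ is a largest panel of its class, the factors $(\ell_\sigma/\ell_{\sigma^*})^{d-2}$ add up to $\lesssim1$ over the class. We conclude by \eqref{eq:sumX} and Lemma \ref{lem:reg}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:junction}]
Let $u$ be the function equal to $\bar v_i$ on the blocks of $U_i$, for each $i$. We claim that, for $z\in\cl\Omega$,
\begin{equation}\label{eq:oscu}
\hh(z)^{d-2}\Bigl(\osc_{B_z\cap\B}u\Bigr)^2\lesssim\varepsilon(z)+\hh(z)^{-2}\sum_{\sigma\cap B_z\ne\emptyset}\|g_\sigma\|_{D_\sigma\cap4B_z}^2 .
\end{equation}
The convex set $B_z\cap\B$ meets $\lesssim1$ blocks, and they are connected through panels that meet $B_z$. Inside a block, \eqref{eq:osc} applies. For such a panel $\sigma$, pick $p\in\sigma\cap B_z$, and let $c,c'$ be values of $u$ on $B_z$ in the two adjacent blocks. The ball $B_p$ is symmetric with respect to the hyperplane of $\sigma$ and lies in $B(z,\hh(z)/4)$. By \eqref{eq:near} on both sides,
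\[
|c-c'|\lesssim\eta(z)+|g_\sigma(x)|\qquad\forall x\in B_p\cap Q_\sigma .
\]
Since $\hh(p)\lesssim\ell_\sigma$, we have $|B_p\cap Q_\sigma|\gtrsim\hh(z)^d$. Squaring and averaging over $x$ proves \eqref{eq:oscu}.

Let $a$ be a junction node and $i,j\in I_a$. Take cells $t\in\T_i$ and $t'\in\T_j$ that have $a$ as a node. On an open subset of $t$, $u$ equals the cell mean of $v_i$, which is within $\lesssim(h_a^{2-d}\varepsilon_t)^{1/2}$ of $w_{i,a}$. The same holds for $t'$ and $w_{j,a}$. We join these two subsets through $x_a$ using \eqref{eq:ballchain}, and apply \eqref{eq:oscu} on each ball:
\[
h_a^{d-2}|w_{i,a}-w_{j,a}|^2\lesssim\varepsilon_t+\varepsilon_{t'}+h_a^{-2}\sum_{\sigma\cap\omega_a\ne\emptyset}\|g_\sigma\|_{D_\sigma\cap\omega_a}^2 .
\]
For each panel in this sum we have $a\notin R_\sigma$, so $\rho_\sigma\lesssim h_a$ on $\omega_a$. The last term is therefore $\lesssim\sum_\sigma\|g_\sigma/\rho_\sigma\|_{D_\sigma\cap\omega_a}^2$.

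Extension by zero in \eqref{eq:Si} gives $S_i(\one_{\{a\}}(w_i-y))\lesssim h_a^{d-2}\max_{j\in I_a}|w_{i,a}-w_{j,a}|^2$. It remains to sum over $a$, using $\#I_a\lesssim1$, the bounded overlap of the sets $\omega_a$, and \eqref{eq:eps}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:regular}]
We drop the index $\sigma$ from $Q,Q',D,\phi,\phi',g,\beta,\delta,\rho$. Say that $Q$ lies in $U_i$ and $Q'$ in $U_j$. Let $\T_\sigma$ be the set of cells $t$ with $\omega_t\subset D$.

\emph{Step 1: extension across $\sigma$.} For $\psi\in H^1(D)$ and a node $a$ of a cell of $\T_\sigma$, set $(\Pi\psi)_a\doteq\av{\psi}{B_{x_a}}$. The Poincar\'e inequality on the balls of \eqref{eq:ballchain} gives, for $t\in\T_\sigma$,
\begin{equation}\label{eq:Pi}
h_t^{d-2}\bigl|\av{\psi}{B_x}-\av{\psi}{B_{x'}}\bigr|^2\lesssim\|\nabla\psi\|_{\omega_t}^2\qquad\forall x,x'\in\cl t .
\end{equation}
In particular, $e_t(\Pi\psi)\lesssim\|\nabla\psi\|_{\omega_t}^2$.

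On the nodes of $\T_\sigma$, let $\tilde v$ equal $v_i$ at the nodes of cells of $\T_\sigma\cap\T_i$, and $\Pi\phi$ at the others. Define $\tilde v'$ in the same way from $v_j$ and $\phi'$.

A cell $t\in\T_\sigma\cap\T_i$ contains a point $x\in Q$. By \eqref{eq:near}, $\phi$ is within $\lesssim\eta(x)$ of the mean of $v_i$ in $t$ on $B_x\cap Q$, which is at least half of $B_x$. The Poincar\'e inequality on $B_x$ and \eqref{eq:Pi} then give
\[
h_t^{d-2}|v_{i,a}-(\Pi\phi)_a|^2\lesssim\varepsilon_t+\|\nabla\phi\|_{\omega_t}^2\qquad\forall a\in\D_t .
\]
The same holds for $v_j$ and $\phi'$. So $\xi\doteq|\tilde v-\Pi\phi|+|\tilde v'-\Pi\phi'|$ satisfies
\begin{equation}\label{eq:xi}
\sum_ah_a^{d-2}\xi_a^2\lesssim\|\nabla\Phi\|_D^2+\sum_{t\subset D}\varepsilon_t .
\end{equation}

\emph{Step 2: cut-off.} Let $\theta\doteq\min\{1,\,2(\beta-C_0\hh)_+/\rho\}$. The functions $\beta$, $\hh$ and $\rho$ are Lipschitz and $\beta\le\rho$, so $|\theta(x)-\theta(x')|\lesssim|x-x'|/\rho(x)$. By \eqref{eq:regular} and the definition of $R_\sigma$, we have $\theta(x_a)=1$ for $a\in R_\sigma$.

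If $\theta(x_a)>0$, then $\omega_a\subset D$, so all the cells having $a$ as a node are in $\T_\sigma$. If in addition $a\in\Gamma\setminus R_\sigma$, then $\omega_a$ meets both $Q$ and $Q'$. It thus meets $\sigma$, and $a\notin R_\sigma$ forces $\rho(x_a)\lesssim h_a$.

Set $\theta_a\doteq0$ for $a\in\Gamma\setminus R_\sigma$, and $\theta_a\doteq\theta(x_a)$ at all other nodes. As $\rho$ varies by a bounded factor on $\omega_t$, we have shown that
\begin{equation}\label{eq:theta}
|\theta_a-\theta_b|\lesssim h_t/\rho(x)\qquad\forall a,b\in\D_t,\quad\forall x\in\omega_t .
\end{equation}

\emph{Step 3: lifting.} On the nodes of $\T_\sigma$, let $r\doteq\tilde v-\operatorname{median}(\tilde v,\tilde v',0)$. The median is $1$-Lipschitz in each argument, and
\[
|r|\le|\tilde v|,\qquad|r|\le|\tilde v-\tilde v'|\le|\Pi g|+\xi,\qquad e_t(r)\lesssim e_t(\tilde v)+e_t(\tilde v').
\]
Define $z_a\doteq\theta_ar_a$ on these nodes and $z_a\doteq0$ elsewhere. Then
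\begin{equation}\label{eq:dominated}
|z_a|\le|v_{i,a}|\quad\text{at all nodes of }\T_i,
\end{equation}
so $z$ vanishes at the Dirichlet nodes of $\T_i$. On $R_\sigma$ we have $\tilde v=w_i$ and $\tilde v'=w_j$, hence $z=w_i-y$. At the other interface nodes, $z=0$. Thus $z$ can be used in \eqref{eq:Si} for the trace $\one_{R_\sigma}(w_i-y)$.

This vector vanishes on the cells outside $\T_\sigma$. For $t\in\T_\sigma$, we use \eqref{eq:Pi}, \eqref{eq:theta}, $h_t\lesssim\rho$ on $\omega_t$, and $h_t^d(\Pi g)_a^2\lesssim\|g\|_{\omega_t}^2$ to get
\[
e_t(z)\lesssim\|\nabla\phi\|_{\omega_t}^2+\|\nabla\phi'\|_{\omega_t}^2+h_t^{d-2}\sum_{a\in\D_t}\xi_a^2+\|g/\rho\|_{\omega_t}^2 .
\]
Summing over $t$ and using \eqref{eq:xi} concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gluing}]
Let $z_m$ be a minimiser in \eqref{eq:Si} for $u_m$, with positive and negative parts $z_m^\pm$. The vector $z\doteq\max_mz_m^+-\max_mz_m^-$ vanishes at the Dirichlet nodes. It equals $\sum_mu_m$ on $\Gamma_i$, because the supports are disjoint. Since $|\max_mp_m-\max_mq_m|^2\le\sum_m|p_m-q_m|^2$ for real numbers $p_m,q_m$,
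\[
e_t(z)\le2\sum_m\bigl(e_t(z_m^+)+e_t(z_m^-)\bigr)\le2\sum_me_t(z_m).
\]
The lemma follows from Assumption \ref{ass:scheme}.
\end{proof}

\section{Extensions}\label{sec:extensions}

\subsection{Other schemes and averages}

Assumption \ref{ass:scheme} allows a node to belong to several faces. It is therefore satisfied by conforming Lagrange elements of any fixed degree on shape-regular simplicial meshes, once the nodes inside the cells are eliminated. It is also satisfied by Crouzeix--Raviart elements. Theorems \ref{thm:partition}--\ref{thm:bddc} apply to these schemes as stated.

Deluxe averaging is only needed because $\partial\Omega$ may cut the blocks.

\begin{proposition}[Arithmetic averaging]
If $\Omega=\B$, and in particular on tree meshes, Theorem \ref{thm:bddc} also holds when $(Ew)_a$ is the arithmetic mean of $(w_{i,a})_{i\in I_a}$.
\end{proposition}

\begin{proof}
By Section \ref{sec:proofbddc}, it suffices to prove \eqref{eq:truncation} with $y=Ew$. Lemma \ref{lem:junction} only requires $y_a$ to be in the convex hull of the $w_{i,a}$. In Lemma \ref{lem:regular}, take $r=(\tilde v-\tilde v')/2$. The bound \eqref{eq:dominated} is lost, but it was only used at Dirichlet nodes. There we now have $\theta_a=0$, since $D_\sigma\subset\Omega$.
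\end{proof}

\subsection{Reaction terms}

The estimate is uniform with respect to a zero-order term, such as the one produced by implicit time stepping.

\begin{proposition}[Reaction]
Theorems \ref{thm:truncation} and \ref{thm:bddc} remain true if $e_t(v)$ is replaced in Assumption \ref{ass:scheme} by $e_t(v)+\sum_{a\in\D_t}c_{ta}v_a^2$, with arbitrary $c_{ta}\ge0$. The constants do not depend on the $c_{ta}$.
\end{proposition}

\begin{proof}
We still have $\En\lesssim S(w)$, so only the zero-order energy of the liftings has to be bounded. In Lemma \ref{lem:gluing}, $z^2\le\sum_mz_m^2$ at each node. At a junction node, $|w_{i,a}-y_a|\le|w_{i,a}|$ by the choice of $y$. The lifting of Lemma \ref{lem:regular} satisfies \eqref{eq:dominated}, and a cell lies in at most $2d$ sets $D_\sigma$. The additional terms therefore add up to $\lesssim S(w)$.
\end{proof}

\subsection{Failure in two dimensions}

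The hypothesis $d\ge3$ was used in \eqref{eq:growth} and in Lemma \ref{lem:means}. It cannot be removed, even by choosing other constraints.

\begin{proposition}[Counterexample]
Let $d=2$ and $J\ge4$. There is a balanced tree mesh whose Hilbert partition into four subdomains of $n=3J+1$ cells has the following property. For any $r\le J-3$ linear constraints that vanish on $\R^\Gamma$ and make $\widetilde S$ definite, the condition number of $M^{-1}\widehat S$ is at least $c\,n^2/(r+1)^2$, with $c>0$ absolute.
\end{proposition}

\begin{proof}
Split $(-1,1)^2$ into quadrants and refine $J$ times the cells that touch the origin. Each quadrant consists of rings $m=1,\dots,J$ of three squares of size $2^{-m}$, and of one more square that we add to ring $J$. Use one node per face and $A_t=e_t$. The subdomains are the quadrants. By symmetry, the deluxe average is the arithmetic mean.

Let $\psi=(\psi_m)_{m=1}^J$ be in the span of the $r+1$ sequences $\sin(\pi q(m-1)/(J-1))$, $1\le q\le r+1$. In the first quadrant, give each face the value $\psi_m$, where $m$ is the smallest index of a ring containing it. Take zero in the other quadrants, and let $w$ be the resulting trace. Some $\psi\ne0$ satisfies the $r$ constraints, and
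\[
S(w)\lesssim\sum_m(\psi_{m+1}-\psi_m)^2\lesssim\frac{(r+1)^2}{J^2}\sum_m\psi_m^2 .
\]
In an adjacent quadrant, ring $m$ joins a face where $Ew=\psi_m/2$ to a face where $Ew=0$. Hence $\widehat S(Ew)\gtrsim\sum_m\psi_m^2$. By \eqref{eq:M}, the largest eigenvalue is $\gtrsim J^2/(r+1)^2$.

Now let $u\in\R^\Gamma$ equal $1$ on one interface face of ring $2$, and $0$ elsewhere. Then $\widehat S(u)\lesssim1$. If $Ew=u$, then on one side of the interface $w$ varies by at least $1$ between this face and the adjacent face of ring $3$. So $M(u)\gtrsim1$, and the smallest eigenvalue is $\lesssim1$.
\end{proof}

\section{Appendix: Table of notations}\label{sec:appendix}

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|}
\hline
\textbf{Symbol}&\textbf{Description}\\\hline
$\hh$, $\B$, $\Q$&Local mesh size, bounding cube, set of leaves.\\\hline
$U_i$, $H_i$, $\T_i$&Subdomain, size of its root, cells that meet it.\\\hline
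$n$, $L$&Bound on the number of leaves of a subdomain, and $1+\ln n$.\\\hline
$\Cc_i$&Dyadic cubes in a block of $U_i$ that touch the boundary of the block.\\\hline
$\Gamma_i$, $S_i$, $G$&Interface nodes of $U_i$, squared trace seminorm \eqref{eq:Si}, glob.\\\hline
$\sigma$, $D_\sigma$, $R_\sigma$&Panel, double cube around it, its regular nodes.\\\hline
$\delta_\sigma$, $\beta_\sigma$, $\rho_\sigma$&Distance to $\partial\sigma$, distance to $\R^d\setminus D_\sigma$, and $\delta_\sigma+\hh$.\\\hline
$B_x$, $\omega_t$, $\omega_a$&Neighbourhoods of a point, a cell and a node.\\\hline
$\En$, $\varepsilon$, $\varepsilon_t$&Total and local energies (Section \ref{sec:notations}).\\\hline
$\Phi$, $g_\sigma$&Regularisation \eqref{eq:Phi}, and its jump across $\sigma$ extended to $D_\sigma$.\\\hline
$J_\sigma$, $\Ha_\sigma$&Scaled squared mean of $g_\sigma$ on $\sigma$, and its Hardy integral.\\\hline
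\end{tabular}
\end{center}

\end{document}
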